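\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Optimal geometric gates for silicon-based spin qubits under $1/f^{\alpha}$ systematic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geometric gates for silicon-based spin qubits have been found to reduce the error caused by $1/f^{\alpha}$ fluctuations of the Rabi frequency by a factor of up to about four. We determine the best reduction that is possible, to leading order in the noise, by bounding the error of every pulse with peak Rabi frequency $\Omega_m$. For $\alpha=2$ and noise amplitude $A_\epsilon$, a rotation by $\theta$ about an in-plane axis has infidelity at least $A_\epsilon\theta/(3\Omega_m)$. This constant is sharp: it is approached by closed-form geometric gates with a triangular phase modulation. For $2<\alpha\leqslant3$, the error of the same gates vanishes with their duration $T$ as $T^{-(\alpha-2)/2}$ and is asymptotically within a factor $\sqrt2$ of the optimum. The error of any composite sequence of $\pi$ pulses, in contrast, stays above a constant. For $1\leqslant\alpha\leqslant2$ no pulse can remove the error. We also obtain the optimal trade-off between systematic and detuning noises up to constant factors, and extend the construction to the iSWAP gate.
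\end{abstract}

\maketitle

\section{Introduction}

Electron spins in silicon quantum dots combine long coherence times with a compact, electrically controlled architecture \cite{Loss,Burkard}, and their single-qubit fidelities have passed 99.999\% \cite{Takeda}. Two sources of the remaining error are fluctuations of the Rabi frequency, called systematic noise, and fluctuations of the qubit frequency, called detuning noise. Both are commonly modeled by $1/f^{\alpha}$ spectra.

Gates based on the nonadiabatic geometric phase \cite{AA,Zhu} offer one way to reduce these errors. Zhang \textit{et al.} \cite{Zhang} showed that their benefit in silicon depends on the evolution loop: one orange-slice loop resists the systematic noise and another resists the detuning noise. In their simulations the gain over dynamical gates grows with $\alpha$, and reaches about 4 for the systematic noise at $\alpha=3$. Such loops have since been realized in germanium \cite{Zhou}. Doubly geometric gates \cite{Dong,Xu} now suppress both static errors at once, with infidelities of fourth or sixth order. For time-dependent noise, the filtering properties of composite pulses \cite{Wimperis,Cummins} have been analyzed \cite{Kabytayev}, sequences of $\pi$ pulses that cancel polynomial drifts have been found \cite{Su}, and filter functions have been optimized numerically \cite{Colmenar,Yang}. Provably optimal pulses are known when the drive axis is fixed \cite{Trout}, and a general upper bound on the gate error is available \cite{Kosut}. These works do not say how small the error can be when both the amplitude and the phase are free. It is therefore unclear whether a better loop would gain another small factor or an unlimited one.

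In this work, we answer this question for the systematic noise in the range $0\leqslant\alpha\leqslant3$ studied in Ref.~\cite{Zhang}. We construct geometric gates whose error curve is a small figure eight, and compare them with a lower bound that holds for all pulses. At $\alpha=2$ the two agree asymptotically, which gives the exact optimum. For $\alpha>2$ the gain at fixed Rabi frequency is unlimited, and the new gates achieve the optimal rate. For $1\leqslant\alpha\leqslant2$ there is an error floor. Finally, we show how much sensitivity to the detuning noise must be accepted in return. All results are analytical and concern the leading order in the noise strength.

\section{Figure-eight geometric gates}\label{sec:gates}

\subsection{Geometric single-qubit gate}

In the rotating frame, a resonantly driven spin is described by ($\hbar=1$)
\begin{equation}
H_1(t)=\tfrac12\,\bm a(t)\cdot\bm\sigma,\qquad \bm a=\Omega(t)(\cos\phi,\sin\phi,0).
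\label{H1}
\end{equation}
The controls $\Omega(t)$ and $\phi(t)$ are piecewise continuous, with $0\leqslant\Omega(t)\leqslant\Omega_m$ and no drive outside $[0,T]$. We set $\Omega_m=1$ unless it is displayed. We write $R_x(\theta)=e^{-i\theta\sigma_x/2}$, and similarly for other axes, and use the same symbols for the corresponding rotations of the Bloch sphere.

Let $Q(t)$ be the Bloch rotation generated by $H_1$. The error curve \cite{Merrill,Nelson} and the toggling-frame $z$ axis are
\begin{equation}
\bm r(t)=\int_0^t Q^{\mathsf T}\bm a\,dt',\qquad \bm b(t)=Q^{\mathsf T}(t)\hat z .
\end{equation}
Since $\dot Q\bm v=\bm a\times Q\bm v$ and $\bm a\perp\hat z$, they satisfy
\begin{equation}
\dot{\bm b}=\bm b\times\dot{\bm r},\qquad \bm b\cdot\dot{\bm r}=0,\qquad |\dot{\bm b}|=|\dot{\bm r}|=\Omega(t).
\label{frame}
\end{equation}
A state with initial Bloch vector $\bm n$ acquires the dynamical phase $-\bm n\cdot\bm r(T)/2$. If $\bm r(T)=0$, the two cyclic states thus acquire only their Aharonov--Anandan phases \cite{Kondo}. We call a gate geometric in this sense, and do not require parallel transport at every instant.

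To construct the gates, we choose an odd integer $K\geqslant3$ and an angle $0<\eta<\pi/2$, and define
\begin{equation}
\begin{aligned}
\Delta&=\sqrt{(\pi-\eta)\cot\eta},&N&=\sqrt{1+\Delta^2},\\
\tau&=(\pi-\eta)/N,&p&=\Delta(1+\sec\eta)/N^2 .
\end{aligned}
\label{par}
\end{equation}
The drive stays at $\Omega=1$ for a time $T=2p+2K\tau$, which is divided into three parts:
\begin{equation}
\phi(t)=\begin{cases}
-\pi/2,&0\leqslant t<p,\\
\Phi(t-p),&p\leqslant t\leqslant T-p,\\
-\pi/2,&T-p<t\leqslant T.
\end{cases}
\label{pulse}
\end{equation}
Here $\Phi$ is the triangular wave of period $4\tau$ with $\Phi(t)=\Delta t$ for $|t|\leqslant\tau$. The second part therefore consists of $K$ half periods, in which the microwave frequency alternates between the offsets $\pm\Delta$.

Appendix~\ref{app:exact} shows that $\bm r(T)=0$ exactly, and that the evolution operator is
\begin{equation}
U(T)=R_y(\mu-p)\,R_x(2K\gamma)\,R_y(\mu-p),
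\label{gate}
\end{equation}
where
\begin{equation}
\sin\gamma=\frac{\sin\eta}{N},\quad
\mu=\arctan\frac1\Delta+\arctan\frac{\cos\eta}{\Delta}.
\label{gammamu}
\end{equation}
This operator has no $\sigma_z$ component. It is a rotation about an axis in the $x$-$y$ plane, by an angle $\theta$ with
\begin{equation}
\cos(\theta/2)=\cos(K\gamma)\cos(\mu-p).
\label{angle}
\end{equation}
The angle $\gamma$ increases from 0 to $\pi/2$ with $\eta$. The right side of Eq.~(\ref{angle}) tends to 1 as $\eta\to0$ and vanishes when $K\gamma=\pi/2$. By continuity, every $\theta\in(0,\pi]$ is obtained for every $K$, with $K\gamma\leqslant\pi/2$. A constant shift of $\phi$ sets the axis, and products of these rotations give all single-qubit gates.

For fixed $\theta$ and $K\to\infty$, we have $\eta\to0$ and $\Delta\to\infty$. Equations~(\ref{par})--(\ref{angle}) then give
\begin{equation}
\gamma\sim\frac{\pi}{\Delta^3},\quad p\sim\frac2\Delta,\quad K\sim\frac{\theta\Delta^3}{2\pi},\quad T\sim\theta\Delta^2 ,
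\label{asym}
\end{equation}
where $\sim$ means that the ratio tends to one. In this limit the error curve runs around two tangent circles of radius $1/\Delta$ in opposite senses. This figure eight shrinks to a point while the gate angle stays fixed.

The ingredients of the pulse have precedents. Sign-alternating detunings \cite{Kyoseva} and continuous phase modulation \cite{Kuno} have been used against Rabi errors, and figure-eight motions are familiar from nonholonomic steering \cite{Murray}. The choice (\ref{par}) also acts as a dynamical sweet spot \cite{Huang} for the drive amplitude. What is new here is the exactly closed family and its optimality.

\subsection{Geometric two-qubit gate}

For two spins whose exchange is modulated at their Zeeman difference, we adopt the effective Hamiltonian of Ref.~\cite{Zhang},
\begin{equation}
H_2(t)=\tfrac12\,j(t)\,(\cos\psi\,\tilde\sigma_x+\sin\psi\,\tilde\sigma_y),
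\label{H2}
\end{equation}
which acts on $\{|01\rangle,|10\rangle\}$ and leaves $|00\rangle$ and $|11\rangle$ unchanged. It applies when the peak modulation amplitude $j_m$ and the rate $|\dot\psi|$ are small compared with the Zeeman difference. Equation~(\ref{H2}) has the form of Eq.~(\ref{H1}). The pulse (\ref{pulse}) with $K\gamma=\pi/2$, shifted in phase by $\pi$, gives $i\tilde\sigma_x$ in this subspace, which is the iSWAP gate. Two iSWAP gates and single-qubit gates make a CNOT gate \cite{Schuch}.

\section{Robustness proof}\label{sec:proof}

We now replace $H_1$ by $[1+\epsilon(t)]H_1+\delta(t)\sigma_z$. The two noises are independent and have zero mean. Their spectra are $S_\epsilon=A_\epsilon/|\omega|^{\alpha}$ and $S_\delta=A_\delta/|\omega|^{\beta}$, normalized so that the correlation function is $\int Se^{i\omega t}d\omega/2\pi$. To first order they produce a rotation by the vector $\int_0^T(\epsilon\dot{\bm r}+2\delta\bm b)dt$. The average gate infidelity is one sixth of its mean square, which gives the filter-function expression \cite{Green}
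\begin{equation}
\begin{aligned}
1-\mathcal F&=\tfrac16\left(A_\epsilon E_\alpha+4A_\delta D_\beta\right),\\
E_\alpha&=\int\frac{d\omega}{2\pi|\omega|^{\alpha}}\left|\int_0^T\dot{\bm r}\,e^{i\omega t}dt\right|^2,\\
D_\beta&=\int\frac{d\omega}{2\pi|\omega|^{\beta}}\left|\int_0^T\bm b\,e^{i\omega t}dt\right|^2 .
\end{aligned}
\label{ED}
\end{equation}
These are the leading-order coefficients with the infrared cutoff removed. Cutoffs are discussed in Sec.~\ref{sec:comp}. In physical units $E_\alpha$ carries a factor $\Omega_m^{1-\alpha}$.

For $\alpha\geqslant1$, $E_\alpha$ is finite only if $\bm r(T)=0$. Hence only geometric gates compete for the optimum, and we can take $\bm r=0$ outside $[0,T]$. Parseval's identity gives
\begin{equation}
E_0=\int_0^T\Omega^2dt\leqslant T,\qquad E_2=\int_0^T|\bm r|^2dt .
\label{E02}
\end{equation}
In the lower bounds below, $\theta$ is the angle between $\bm b(0)$ and $\bm b(T)$, which equals the rotation angle for an in-plane axis. A controlled detuning or a virtual $Z$ gate amounts to a phase modulation and a final $z$ rotation. Neither changes this angle, so the bounds cover such controls too.

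We first treat $\alpha=2$. The key step is to dress the axis $\bm b$ with the error curve:
\begin{equation}
\bm B=\bm b+\bm r\times\bm b+(\bm r\cdot\bm b)\,\bm r-\tfrac12|\bm r|^2\bm b .
\label{B}
\end{equation}
Equation~(\ref{frame}) gives
\begin{equation}
\begin{aligned}
\tfrac{d}{dt}(\bm r\times\bm b)&=-\dot{\bm b}+(\bm r\cdot\dot{\bm r})\,\bm b-(\bm r\cdot\bm b)\,\dot{\bm r},\\
\tfrac{d}{dt}\left[(\bm r\cdot\bm b)\,\bm r\right]&=(\bm r\cdot\dot{\bm b})\,\bm r+(\bm r\cdot\bm b)\,\dot{\bm r}.
\end{aligned}
\end{equation}
All terms of order zero and one in $\bm r$ therefore cancel in the derivative of $\bm B$, leaving
\begin{equation}
\dot{\bm B}=(\bm r\cdot\dot{\bm b})\,\bm r-\tfrac12|\bm r|^2\dot{\bm b}.
\label{Bdot}
\end{equation}
Squaring Eqs.~(\ref{Bdot}) and (\ref{B}), we find
\begin{equation}
\begin{aligned}
|\dot{\bm B}|&=\tfrac12\Omega(t)|\bm r|^2,\\
|\bm B|^2&=1+(\bm r\cdot\bm b)^2+\tfrac14|\bm r|^4\geqslant1 .
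\end{aligned}
\label{speed}
\end{equation}
The direction of $\bm B$ thus turns at a rate of at most $|\bm r|^2/2$. For a closed curve $\bm B=\bm b$ at both ends, so the total turn is at least $\theta$. Every pulse therefore obeys
\begin{equation}
E_2\geqslant2\theta .
\label{floor2}
\end{equation}

For the figure-eight gates, Appendix~\ref{app:exact} gives the exact value
\begin{equation}
\begin{aligned}
E_2=\frac{2p^3}{3}+\frac{2K(\pi-\eta)}{N^5}\Big[&\Delta^2(1+\sec^2\eta)\\&+\frac{(\pi-\eta)^2}{3}+2\Big].
\end{aligned}
\label{E2exact}
\end{equation}
By Eq.~(\ref{asym}), $E_2\sim4\pi K/\Delta^3\to2\theta$. The bound is therefore sharp, and under $1/f^2$ systematic noise
\begin{equation}
\inf_{\text{all pulses}}(1-\mathcal F)=\frac{A_\epsilon\theta}{3\Omega_m}.
\label{main2}
\end{equation}

Next we take $\alpha>2$ and put $s=\alpha/2-1$. H\"older's inequality in Eq.~(\ref{ED}) gives $E_2\leqslant E_\alpha^{2/\alpha}E_0^{1-2/\alpha}$. With Eqs.~(\ref{E02}) and (\ref{floor2}), this yields $E_\alpha\geqslant2\theta(2\theta/T)^s$. The figure-eight gates nearly attain this bound, because the lowest frequency of their motion is about $\Delta/2$. Appendix~\ref{app:upper} proves that
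\begin{equation}
E_\alpha\leqslant[1+o(1)]\,2\theta\,(2/\Delta)^{2s},\qquad2\leqslant\alpha\leqslant3,
\label{upper}
\end{equation}
once a short echo pulse is added at each end. The echoes are needed only at $\alpha=3$.

Let $E_\alpha^{\min}(T)$ be the infimum of $E_\alpha$ over all pulses of duration at most $T$ that implement $R_x(\theta)$. By Eq.~(\ref{asym}), $T\sim\theta\Delta^2$, and the durations for successive odd $K$ have a ratio tending to one. Hence, for $2\leqslant\alpha\leqslant3$ and $T\to\infty$,
\begin{equation}
\left(\frac{2\theta}{T}\right)^{s}\leqslant\frac{E_\alpha^{\min}(T)}{2\theta}\leqslant[1+o(1)]\left(\frac{4\theta}{T}\right)^{s}.
\label{main}
\end{equation}
The two sides differ by the factor $2^s\leqslant\sqrt2$. In particular, for $\alpha>2$ the error can be made arbitrarily small without raising the Rabi frequency.

This is not possible at intermediate exponents. In Appendix~\ref{app:floor} we apply Eq.~(\ref{B}) to the fast part of the error curve and an area bound to its slow part. The result is that every pulse obeys
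\begin{equation}
E_\alpha\geqslant\tfrac23\,\theta,\qquad1\leqslant\alpha\leqslant2 .
\label{floor}
\end{equation}
For $0\leqslant\alpha<1$, stretching a pulse by a factor $\lambda$ multiplies $E_\alpha$ by $\lambda^{\alpha-1}$, so a slow dynamical gate suffices. Within $0\leqslant\alpha\leqslant3$, the systematic noise thus imposes an error floor exactly when $1\leqslant\alpha\leqslant2$.

The same results hold for the iSWAP gate within the model (\ref{H2}), with $\theta=\pi$ and $\epsilon$ the relative noise of $j$. In four dimensions the prefactor $1/6$ becomes $1/10$, so the optimum at $\alpha=2$ is $\pi A_\epsilon/(5j_m)$. A CNOT gate consists of a fixed number of figure-eight gates, and their root-mean-square errors add at most linearly. Its systematic error therefore also vanishes as $T^{-s}$ for $2<\alpha\leqslant3$.

\section{Comparison of robustness}\label{sec:comp}

Table~\ref{tab} compares NOT gates at $\alpha=2$ and equal peak Rabi frequency. The dynamical gate and the two orange-slice gates of Ref.~\cite{Zhang} have open error curves, so their $E_2$ diverges as the infrared cutoff is removed.

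The error curve of a composite pulse is a polygon. A side from $\bm r_1$ to $\bm r_2$ contributes $|\bm r_2-\bm r_1|(|\bm r_1|^2+\bm r_1\cdot\bm r_2+|\bm r_2|^2)/3$ to $E_2$. For SCROFULOUS \cite{Cummins} the polygon is an equilateral triangle of side $\pi$. For the time-symmetric BB1 sequence \cite{Wimperis} its successive vertices, in units of $\pi$, are $(0,0)$, $(\frac12,0)$, $(\frac14,h)$, $(-\frac14,-h)$ and $(-\frac12,0)$, with $h=\sqrt{15}/4$. The figure-eight gate with $K=5$ is shorter than BB1 and has an error 5.4 times smaller. With $K=15$ it is within 15\% of the optimum.

\begin{table}
\caption{NOT gates under $1/f^2$ systematic noise, with $\Omega_m=1$. The figure-eight entries are rounded values of Eqs.~(\ref{par}) and (\ref{E2exact}) at $K\gamma=\pi/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Gate&$\eta$&$T/\pi$&$E_2$\\
\hline
Dynamical&&1&$\infty$\\
Orange slice \cite{Zhang}&&2&$\infty$\\
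SCROFULOUS \cite{Cummins}&&3&$3\pi^3/2\approx46.5$\\
Symmetric BB1 \cite{Wimperis}&&5&$5\pi^3/3\approx51.7$\\
Figure eight, $K=3$&0.940&3.44&13.3\\
Figure eight, $K=5$&0.675&4.51&9.53\\
Figure eight, $K=15$&0.325&9.20&7.22\\
Infimum over all pulses&&&$2\pi\approx6.28$
\end{tabular}
\end{ruledtabular}
\end{table}

For $\alpha>2$ the advantage is unlimited. Appendix~\ref{app:trade} shows that every pulse satisfies
\begin{equation}
E_\alpha\geqslant c_\alpha\max_t|\bm r(t)|^{1+\alpha}
\label{sup}
\end{equation}
with a constant $c_\alpha>0$. A $\pi$ pulse of constant phase traces a straight segment of length $\pi$, so it forces $\max|\bm r|\geqslant\pi/2$. Every sequence containing such a pulse therefore has an error floor, whatever its length or order of compensation. This includes the drift-canceling sequences of Ref.~\cite{Su} and all levels of the doubly geometric gates of Ref.~\cite{Xu}. By Eq.~(\ref{main}), the ratio of their error to that of a figure-eight gate grows at least as $T^{s}$.

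Real spectra level off below some frequency $\omega_c$. This only lowers the errors, so our upper bounds remain valid. The gain over any fixed gate, including the dynamical one, still grows at least as $T^s$. The lower bounds are stated for pure power laws and are meant for $\omega_cT\ll1$. For example, the Fourier transform of a closed curve obeys $|\hat{\bm r}|^2\leqslant TE_2$. The band $|\omega|<\omega_c$ then carries at most a fraction $\omega_cT/\pi$ of $E_2$, and Eq.~(\ref{floor2}) survives with the factor $1-\omega_cT/\pi$.

Finally, we include the detuning noise, to which a long gate is more exposed. Fix $\theta$, $2<\alpha\leqslant3$ and $0\leqslant\beta<3$. Let $D_\beta^{\min}(E)$ be the infimum of $D_\beta$ over all pulses that implement $R_x(\theta)$ with $E_\alpha\leqslant E$. Appendix~\ref{app:trade} proves that, for all sufficiently small $E$,
\begin{equation}
c\,E^{-(1+\beta)/s}\leqslant D_\beta^{\min}(E)\leqslant C\,E^{-(1+\beta)/s},
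\label{trade}
\end{equation}
where $c,C>0$ depend only on $\theta$, $\alpha$ and $\beta$. The upper bound is reached by a product of figure-eight gates that also cancels a static detuning to first order. The conflict between the two loops of Ref.~\cite{Zhang} can thus be removed for static errors, but for colored noise a trade-off remains for every pulse. Minimizing the sum in Eq.~(\ref{ED}) gives an optimal infidelity of order $A_\epsilon(A_\delta/A_\epsilon)^{s/(1+\beta+s)}$ as $A_\delta/A_\epsilon\to0$.

\section{Conclusions}

We have constructed geometric gates for silicon-based spin qubits that are asymptotically optimal under $1/f^2$ systematic noise, where the least infidelity is $A_\epsilon\theta/(3\Omega_m)$. For $2<\alpha\leqslant3$ their error vanishes at the optimal rate $T^{-(\alpha-2)/2}$, so the fourfold gain of the orange-slice loop can be replaced by an arbitrarily large one. For $1\leqslant\alpha\leqslant2$ no pulse can eliminate the error.

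These statements have limits. The sharp constant is determined only at $\alpha=2$. Large gains require long gates and a fast phase modulation, so they are useful when the systematic noise dominates, and Eq.~(\ref{trade}) shows that no other pulse avoids the cost in detuning error. Higher orders in the noise are not optimized: unlike BB1, the figure-eight gates do not cancel the second-order static Rabi error.

\appendix

\section{Exact solution of the pulse}\label{app:exact}

The vector $\bm w=Q\bm r$ obeys
\begin{equation}
\dot{\bm w}=\bm a+\bm a\times\bm w .
\label{w}
\end{equation}
The first part of the pulse takes it from 0 to $-p\hat y$. In this appendix we measure time from the start of the second part and write $L=2\tau$.

For $0\leqslant t\leqslant\tau$, put $\bm w'=R_z(-\Delta t)\bm w$, $\bm n=(1,0,-\Delta)/N$ and $\bm m=\bm n\times\hat y=(\Delta,0,1)/N$. Equation~(\ref{w}) becomes $\dot{\bm w}'=\hat x+N\bm n\times\bm w'$, with $\hat x=(\bm n+\Delta\bm m)/N$. The solution starting from $-p\hat y$ is
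\begin{equation}
\bm w'=\frac{t\bm n}{N}-\frac{\Delta}{N^2}\left[\hat y+\frac{\hat y\cos Nt+\bm m\sin Nt}{\cos\eta}\right].
\label{sol}
\end{equation}
At $Nt=\pi-\eta$ its $y$ component is zero. Its $x$ component is $(\pi-\eta-\Delta^2\tan\eta)/N^3$, which vanishes by Eq.~(\ref{par}). Thus $\bm w(\tau)$ is parallel to $\hat z$.

Let $X$ and $Z$ be the Bloch rotations by $\pi$ about $\hat x$ and $\hat z$. Since $\bm a(L-t)=\bm a(t)$ and $Z\bm a=-\bm a$, the vector $Z\bm w(L-t)$ also solves Eq.~(\ref{w}), and it equals $\bm w(t)$ at $t=\tau$. Hence $\bm w(L)=p\hat y=X\bm w(0)$. Together with $\bm a(t+L)=X\bm a(t)$, this gives
\begin{equation}
\bm w(L-t)=Z\bm w(t),\qquad\bm w(t+L)=X\bm w(t).
\label{sym}
\end{equation}
After an odd number of half periods $\bm w=p\hat y$, and the third part returns it to zero. The error curve is therefore closed.

Equation~(\ref{sol}) also gives
\begin{equation}
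|\bm r|^2=\frac{t^2}{N^2}+\frac{\Delta^2}{N^4}\left(1+\sec^2\eta+2\sec\eta\cos Nt\right).
\label{r2}
\end{equation}
By Eq.~(\ref{sym}), all $2K$ intervals of length $\tau$ contribute equally to $E_2$, and each end pulse contributes $p^3/3$. Integrating Eq.~(\ref{r2}) and using $\Delta^2\tan\eta=\pi-\eta$ yields Eq.~(\ref{E2exact}).

The phase is zero at both ends of the first half period. Its evolution operator is therefore
\begin{equation}
\begin{aligned}
U_+&=e^{-i\tau(\sigma_x+\Delta\sigma_z)/2}\,e^{-i\tau(\sigma_x-\Delta\sigma_z)/2}\\
&=\frac{\Delta^2-\cos\eta}{N^2}-i\frac{\sin\eta}{N}\sigma_x-i\frac{\Delta(1+\cos\eta)}{N^2}\sigma_y\\
&=R_y(\mu)R_x(2\gamma)R_y(\mu),
\end{aligned}
\label{Uplus}
\end{equation}
with $\gamma$ and $\mu$ given by Eq.~(\ref{gammamu}). The next half period has $\phi\to-\phi$, which replaces $\mu$ by $-\mu$. The inner $y$ rotations cancel in the alternating product, leaving $R_y(\mu)R_x(2K\gamma)R_y(\mu)$. Each end pulse is $R_y(-p)$, and Eq.~(\ref{gate}) follows.

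\section{Error of the gates for $2\leqslant\alpha\leqslant3$}\label{app:upper}

For a vector function $\bm f(t)$ with Fourier transform $\hat{\bm f}$, define
\begin{equation}
\|\bm f\|_\sigma^2=\int\frac{d\omega}{2\pi}|\omega|^{2\sigma}|\hat{\bm f}(\omega)|^2 .
\end{equation}
Then $E_\alpha=\|\bm r\|_{-s}^2$ for a closed curve. H\"older's inequality gives
\begin{equation}
\|\bm f\|_\sigma\leqslant\|\bm f\|_0^{1-\sigma}\|\dot{\bm f}\|_0^{\sigma},\qquad0\leqslant\sigma\leqslant1 .
\label{interp}
\end{equation}
We shall write $\bm r$ as the derivative of a small function plus a remainder that lives at the two ends of the gate.

Consider the second part of the pulse, with time and the rotation $\tilde Q(t)$ measured from its start. There $\bm r$ equals $\tilde{\bm r}=\tilde Q^{\mathsf T}\bm w$ up to a fixed rotation. The symmetries of the drive imply $\tilde Q(t+L)=X\tilde Q(t)X\tilde Q(L)$ and $\tilde Q(L-t)=Z\tilde Q(t)Z\tilde Q(L)$. With Eq.~(\ref{sym}), we obtain
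\begin{equation}
\begin{aligned}
\tilde{\bm r}(t+L)&=[X\tilde Q(L)]^{\mathsf T}\tilde{\bm r}(t),\\
\tilde{\bm r}(L-t)&=[Z\tilde Q(L)]^{\mathsf T}\tilde{\bm r}(t).
\end{aligned}
\label{floquet}
\end{equation}
By Eq.~(\ref{Uplus}), $X\tilde Q(L)$ is a rotation by $\pi+2\gamma$ about $\bm e=R_y(-\mu)\hat x$, and $Z\tilde Q(L)\bm e=-\bm e$.

The component of $\tilde{\bm r}$ along $\bm e$ is therefore $L$-periodic with zero mean. The two transverse components, combined into a complex number, have a Fourier series with frequencies $(\pi+2\gamma+2\pi k)/L$, $k\in\mathbb Z$, up to an overall sign. All frequencies present thus have modulus at least
\begin{equation}
\nu=(\pi-2\gamma)/L\sim\Delta/2 .
\end{equation}
Integrating the series term by term gives a primitive $\bm P$ of $\bm r$ with $\int|\bm P|^2dt\leqslant\nu^{-2}\int|\bm r|^2dt$ on each half period. Since $|\bm r|$ and $L$ are $O(\Delta^{-1})$, it follows that $|\bm P|=O(\Delta^{-2})$.

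We extend $\bm P$ linearly to zero across the two end pulses, whose length is $p\sim2/\Delta$. Then
\begin{equation}
\|\dot{\bm P}\|_0^2\to2\theta,\qquad\|\bm P\|_0^2\leqslant[1+o(1)]\,2\theta\,(2/\Delta)^2 ,
\end{equation}
and Eq.~(\ref{interp}) gives
\begin{equation}
\|\dot{\bm P}\|_{-s}^2=\|\bm P\|_{1-s}^2\leqslant[1+o(1)]\,2\theta\,(2/\Delta)^{2s}.
\label{bulk}
\end{equation}
The remainder $\bm g=\bm r-\dot{\bm P}$ has size $O(\Delta^{-1})$ and is supported on the end pulses. In particular, $\bm d=\int\bm r\,dt=\int\bm g\,dt$ is $O(\Delta^{-2})$.

We now cancel $\bm d$. Shift the phase so that $Q(T)=R_x(\theta)$. The whole pulse is symmetric in time and $\bm w(0)=\bm w(T)=0$, so the argument for Eq.~(\ref{floquet}) gives $\bm r(T-t)=R_x(-\theta)Z\bm r(t)$. The operator $R_x(-\theta)Z$ is a $\pi$ rotation about $\bm n_0=(0,\sin\frac\theta2,\cos\frac\theta2)$, so $\bm d$ is parallel to $\bm n_0$.

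An echo consists of a pulse of area $\ell$ followed by its inverse. It changes neither the gate nor the rest of the curve. An echo along $\pm\hat y$ before the gate and one along $\mp\hat y$ after it add
\begin{equation}
\pm\ell^2\left[\hat y-R_x(-\theta)\hat y\right]=\pm2\ell^2\sin(\theta/2)\,\bm n_0
\end{equation}
to $\bm d$. A suitable sign and $\ell=O(\Delta^{-1})$ therefore give $\bm d=0$.

Including the echoes in $\bm g$, we have $\|\bm g\|_0^2=O(\Delta^{-3})$ and $|\hat{\bm g}|\leqslant C\Delta^{-2}\min(1,|\omega|T)$. Since $0\leqslant2s\leqslant1$,
\begin{equation}
\begin{aligned}
\|\bm g\|_{-s}^2&\leqslant\Delta^{1-2s}\!\int_{|\omega|<\Delta}\frac{|\hat{\bm g}|^2\,d\omega}{2\pi|\omega|}+\Delta^{-2s}\|\bm g\|_0^2\\
&=O(\Delta^{-3-2s}\ln\Delta).
\end{aligned}
\end{equation}
This is negligible compared with Eq.~(\ref{bulk}), and the triangle inequality proves Eq.~(\ref{upper}). For $\alpha<3$ the bound $|\hat{\bm g}|\leqslant C\Delta^{-2}$ already gives $\|\bm g\|_{-s}^2=O(\Delta^{-3-2s})$, so the echoes can be omitted.

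\section{Error floor for $1\leqslant\alpha\leqslant2$}\label{app:floor}

We may assume that $\bm r$ is closed. Let $\bm u(t,y)$, $y>0$, be its harmonic extension, with $\hat{\bm u}=e^{-y|\omega|}\hat{\bm r}$. Define the fast part of the curve and the slow velocity by
\begin{equation}
\bm q=\bm r-\bm u(\cdot,1),\qquad\bm v=\partial_t\bm u(\cdot,1).
\end{equation}
The Poisson kernel is a probability density, so $|\bm v|\leqslant1$.

For the slow part we use the known bound of a holonomy by the spanned area \cite{Chanillo}, and of the area by the Dirichlet energy \cite{Douglas}. The case we need has a short proof. Let the unit vector $\bm c(t,y)$ solve $\bm c_t=\bm c\times\bm u_t$ with $\bm c(-\infty,y)=\hat z$, where subscripts denote derivatives. By the Jacobi identity, $\bm k=\bm c_y-\bm c\times\bm u_y$ obeys
\begin{equation}
\bm k_t=\bm k\times\bm u_t+\bm c\times(\bm u_y\times\bm u_t).
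\end{equation}
As $\bm u_y\to0$ for $t\to\pm\infty$, we get $|\bm c_y(\infty,y)|\leqslant\int|\bm u_t\times\bm u_y|dt$. Moreover, $\bm c(\infty,y)\to\hat z$ as $y\to\infty$, because $\int|\bm u_t|dt\to0$. The angle $\theta_0$ between $\bm c(\infty,1)$ and $\hat z$ therefore satisfies
\begin{equation}
\theta_0\leqslant\frac12\iint_{y>1}|\nabla\bm u|^2=\int\frac{d\omega}{2\pi}\frac{|\omega|}{2}e^{-2|\omega|}|\hat{\bm r}|^2 .
\label{slow}
\end{equation}

For the fast part, let $\bm B_q=\bm b+\bm q\times\bm b+\bm G$, where $\bm G=(\bm q\cdot\bm b)\bm q-\frac12|\bm q|^2\bm b$. This is Eq.~(\ref{B}) with $\bm q$ in place of $\bm r$, so $|\bm B_q|\geqslant1$. Also $|\bm G|=|\bm q|^2/2$. Repeating the derivation of Eq.~(\ref{Bdot}) with $\dot{\bm q}=\dot{\bm r}-\bm v$ gives
\begin{equation}
\begin{aligned}
\dot{\bm B}_q-\bm B_q\times\bm v={}&(\bm q\cdot\dot{\bm b})\,\bm q-\tfrac12|\bm q|^2\dot{\bm b}\\
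&-\bm G\times\bm v-(\bm q\cdot\bm b)\,\bm v .
\end{aligned}
\end{equation}
The right side has norm at most $|\bm q|^2+|\bm q||\bm v|\leqslant\frac32|\bm q|^2+\frac12|\bm v|^2$. This bounds the rate at which the angle between $\bm B_q$ and $\bm c(t,1)$ can grow.

The two vectors start at $\hat z$, and $\bm B_q\to\bm b(T)$ as $t\to\infty$. Adding Eq.~(\ref{slow}), we obtain $\theta\leqslant\int\Lambda|\hat{\bm r}|^2d\omega/2\pi$, where
\begin{equation}
\Lambda=\tfrac12|\omega|(1+|\omega|)e^{-2|\omega|}+\tfrac32\left(1-e^{-|\omega|}\right)^2 .
\end{equation}
Put $m=\min(1,|\omega|)$. Then $|\omega|(1+|\omega|)e^{-|\omega|}\leqslant3m$ and $1-e^{-|\omega|}\leqslant m$, so $\Lambda\leqslant3m/2$. For $1\leqslant\alpha\leqslant2$ we have $m\leqslant|\omega|^{2-\alpha}$. Hence $\theta\leqslant3E_\alpha/2$, which is Eq.~(\ref{floor}).

\section{Trade-off with the detuning noise}\label{app:trade}

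Here $c$ and $C$ denote positive constants that do not depend on the pulse. Suppose that $\bm n\cdot\bm f\geqslant f_0>0$ on an interval of length $\ell$, for a fixed unit vector $\bm n$. Take a fixed smooth nonnegative bump and rescale it to a function $\varphi$ supported in this interval. Then $\int\varphi\,dt\propto\ell$ and $\|\varphi\|_\sigma^2\propto\ell^{1-2\sigma}$. The Cauchy--Schwarz inequality $f_0\int\varphi\,dt\leqslant\|\bm f\|_{-\sigma}\|\varphi\|_\sigma$ gives
\begin{equation}
\|\bm f\|_{-\sigma}^2\geqslant cf_0^2\,\ell^{1+2\sigma},\qquad\sigma\geqslant0 .
\label{bump}
\end{equation}
Let $M=\max|\bm r|$. Since $|\dot{\bm r}|\leqslant1$, we can apply Eq.~(\ref{bump}) to $\bm r$ with $f_0=M/2$, $\ell=M$ and $\sigma=s$. This proves Eq.~(\ref{sup}).

For the lower bound in Eq.~(\ref{trade}), let $t_1$ be the first time at which $\bm b$ makes the angle $\theta/3$ with $\hat z$. On $[0,t_1]$ we have $\hat z\cdot\bm b\geqslant1/2$. Equation~(\ref{bump}), applied to $\bm b$ restricted to $[0,T]$, gives
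\begin{equation}
D_\beta\geqslant c\,t_1^{1+\beta}.
\label{Dlow}
\end{equation}
If $E_\alpha$ is small, so is $M$ by Eq.~(\ref{sup}). Since $|\bm B-\bm b|\leqslant M+M^2/2$, the angle between $\bm B$ and $\bm b$ is then at most $\theta/6$. The direction of $\bm B$ has thus turned by at least $\theta/6$ at time $t_1$, and Eq.~(\ref{speed}) gives $\int_0^{t_1}|\bm r|^2dt\geqslant\theta/3$.

Let $\xi(t)$ equal 1 up to $t_1$, fall linearly to zero at $2t_1$, and vanish afterwards. Put $I=\int\xi|\bm r|^2dt\geqslant\theta/3$. Then $\|\xi\bm r\|_0^2\leqslant I$. Because $|\bm r(t)|\leqslant t$, the derivative of $\xi\bm r$ is bounded by 3 on its support $[0,2t_1]$. Equation~(\ref{interp}) now gives
\begin{equation}
I\leqslant\|\bm r\|_{-s}\|\xi\bm r\|_s\leqslant E_\alpha^{1/2}\,I^{(1-s)/2}\,(18t_1)^{s/2}.
\end{equation}
Hence $t_1\geqslant cE_\alpha^{-1/s}$, and Eq.~(\ref{Dlow}) proves the lower bound.

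For the upper bound, precede the target gate by four gates $R_x(\pi/2)$ and then four gates $R_y(\pi/2)$, whose product is the identity. Implement all nine as figure-eight gates with the same $K$, including the echoes. Their total duration $T_0$ is of order $K^{2/3}$.

At the breaks between these gates $\bm r=0$, and $\bm b$ takes each of the values $\pm\hat x$, $\pm\hat y$ and $\pm\hat z$. Idling at a break adds a nonnegative multiple of that value to $\int\bm b\,dt$ and leaves the gate unchanged. Three idle periods of total length at most $\sqrt3\,T_0$ therefore make $\int_0^T\bm b\,dt=0$.

The resulting error curve is a sum of nine rotated and delayed closed curves. The triangle inequality and Eq.~(\ref{upper}) give $E_\alpha\leqslant CT^{-s}$. The detuning filter obeys $|\int_0^T\bm b\,e^{i\omega t}dt|\leqslant|\omega|T^2/2$. Using this bound for $|\omega|<1/T$ and Parseval's identity for $|\omega|>1/T$, we get $D_\beta\leqslant CT^{1+\beta}$ for $0\leqslant\beta<3$. Choosing $K$ so that $T$ is of order $E^{-1/s}$ completes the proof of Eq.~(\ref{trade}).

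\end{document}
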